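\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand\Ac{{\mathcal A}}
\newcommand\Fc{{\mathcal F}}
\newcommand\Hc{{\mathcal H}}
\newcommand\Kc{{\mathcal K}}
\newcommand\Nc{{\mathcal N}}
\newcommand\Cpx{{\mathbf C}}
\newcommand\Ints{{\mathbf Z}}
\newcommand\Reals{{\mathbf R}}
\newcommand\dist{\operatorname{dist}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Nilpotent and algebraic approximation]
{The rate of approximation of normal operators by nilpotent and algebraic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The distance between the normal operators of norm one and the nilpotent operators
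of order at most $k$ on Hilbert space is shown to be asymptotic to $\sqrt{2/k}$.
This determines the asymptotic constant in a problem of Herrero, for which only the
order of magnitude was known.
We also show that a normal operator within $\delta$ of an algebraic operator of
degree $k$ is within $40\delta$ of a normal operator having at most $k$ points in its
spectrum.
For every polynomial $p$ and every point $z$, we find, up to absolute constants, the
distance between the solutions of $p(B)=0$ and the normal operators whose spectrum
contains $z$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Normal limits of nilpotent operators}

Throughout, $\Hc$ is a separable, infinite dimensional complex Hilbert space, operators
are bounded unless otherwise stated, and distances are taken in the operator norm.
We write $\Nc_k$ for the set of operators $Q$ with $Q^k=0$, and $\Ac_k$ for the set of
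operators $B$ with $p(B)=0$ for some monic polynomial $p$ of degree $k$.

The seventh of Halmos's problems~\cite{Hal} led to the description of the closure of
the nilpotent operators by Apostol, Foia\c s and Voiculescu~\cite{AFV}.
The normal operators in this closure were found by Herrero~\cite{Her74}:
they are those whose spectrum is connected and contains $0$.
The corresponding quantitative problem is to determine
\[
\delta_k=\inf\{\|N-Q\|\mid N\text{ normal},\ \|N\|=1,\ Q\in\Nc_k\}.
\]
Herrero constructed normal $k\times k$ matrices of norm one that lie within
$O(k^{-1/2})$ of nilpotent matrices, and he conjectured that this order cannot be
improved; see~\cite[Chapter 2 and Conjecture 2.29]{Her}.
The conjecture was recently proved in the following form.

\begin{thm}[\cite{HC}]
\label{thm:known}
If $N$ is normal and $Q^k=0$, then $\|N\|\le\sqrt k\,\|N-Q\|$.
\end{thm}

Thus $k^{-1/2}\le\delta_k\le Ck^{-1/2}$.
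The constant $1$ is the best one that is valid for all $k$, as $k=1$ shows, but this does
not determine the behavior of $\sqrt k\,\delta_k$ for large $k$.
Precise answers are known for two smaller classes of normal operators.
The distance from the nonzero projections to $\Nc_k$ is $\frac12\sec\frac\pi{k+2}$, by work
of MacDonald~\cite{Mac} and Mori~\cite{Mo}; see also~\cite{IM}.
For Hermitian $k\times k$ matrices of norm one, Hadwin~\cite{Had} expressed the asymptotic
distance to the nilpotents through the norm of triangular truncation; it is of order $1/\log k$.

\subsection{The sharp constant, and algebraic operators}

In this paper, we prove that
\begin{equation}
\label{eq:main}
\lim_{k\to\infty}\sqrt k\,\delta_k=\sqrt2,
\end{equation}
and that every normal operator whose spectrum is the closed unit disc is asymptotically
extremal (Theorem~\ref{thm:sharp}).

The lower bound is proved in~\S\ref{sec:lower}.
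A nilpotent operator is block upper triangular, and we read this triangular form from both
of its ends.
The matching construction occupies~\S\ref{sec:upper}.
We take weighted shifts whose squared weights rise and fall by about $1$ at each step.
Using the harmonic oscillator, we show that such a shift comes within $1+o(1)$ of a normal
operator once a suitable normal summand is added.
The usefulness of such a summand was discovered by Davidson~\cite{Da85};
here we need the exact constant, and we need the nilpotent operator itself to supply the summand.

We then allow an arbitrary polynomial in place of $t^k$.
Let $p$ be monic of degree $k$, and let $d_1(z)\le\cdots\le d_k(z)$ be the distances from
$z\in\Cpx$ to the zeros of $p$, repeated according to multiplicity.
Put
\[
\Delta_p(z)=\min_{1\le i\le k}\frac{d_i(z)}{\sqrt i}\,.
\]
We show that
\begin{equation}
\label{eq:density}
\tfrac1{10}\Delta_p(z)\le
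\inf\{\|N-B\|\mid N\text{ normal},\ z\in\sigma(N),\ p(B)=0\}
\le80\,\Delta_p(z).
\end{equation}
The first inequality is Theorem~\ref{thm:density}, in~\S\ref{sec:density}.
For $p(t)=t^k$ it is Theorem~\ref{thm:known} with a worse constant.

In~\S\ref{sec:best}, we apply it to best approximation.
For a compact set $K\subseteq\Cpx$, let $r_k(K)$ be the infimum of those $r$ for which $K$ can be
covered by $k$ closed discs of radius $r$.
We prove (Theorem~\ref{thm:best}) that every normal operator $N$ satisfies
\begin{equation}
\label{eq:best}
\dist(N,\Ac_k)\le r_k(\sigma(N))\le40\,\dist(N,\Ac_k).
\end{equation}
So, at every degree, non--normal approximants gain at most a fixed factor over those
given by the spectral theorem.

The second inequality in~\eqref{eq:density} is proved in~\S\ref{sec:converse}, by means of
Berg's technique~\cite{Be} and a matrix with prescribed eigenvalues that looks like a shift
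along a long orbit.
There we also treat the variant of $\delta_k$ in which $N$ and $Q$ are required to be
$k\times k$ matrices.
For that variant we do not find the exact constant; we show that it lies between $\sqrt2$
and $\sqrt\pi$.

\section{Triangular forms and the lower bound}
\label{sec:lower}

In this section, we prove the lower bound in~\eqref{eq:main}.
The Hilbert space may have any dimension.

Suppose $p(B)=0$, where $p(t)=(t-\lambda_1)\cdots(t-\lambda_k)$, with the zeros listed in any
order.
Let $P_j$ be the projection onto the kernel of $(B-\lambda_1)\cdots(B-\lambda_j)$.
Then $0=P_0\le P_1\le\cdots\le P_k=1$, the range of each $P_j$ is $B$--invariant, and
\begin{equation}
\label{eq:flag}
P_{j-1}^\perp(B-\lambda_j)P_j=0,\qquad(1\le j\le k),
\end{equation}
where $P^\perp=1-P$.

The case $j=k$ of the next lemma is Theorem~\ref{thm:known}.
We need the intermediate values of $j$, so we include the proof.

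\begin{lemma}
\label{lem:squares}
Let $N$ be normal, let $\delta>0$, and let $0=P_0\le\cdots\le P_k=1$ be projections with
$\|P_{j-1}^\perp NP_j\|\le\delta$ for all $j$.
Then $\|P_jN\|=\|NP_j\|\le\sqrt j\,\delta$.
\end{lemma}
\begin{proof}
Normality gives $\|P_jN\|=\|N^*P_j\|=\|NP_j\|$.
Hence
\[
\|NP_j\|^2\le\|P_{j-1}NP_j\|^2+\|P_{j-1}^\perp NP_j\|^2\le\|NP_{j-1}\|^2+\delta^2 .
\qedhere
\]
\end{proof}

\begin{prop}
\label{prop:lower}
If $N$ is normal and $Q^k=0$, then
\[
\|N\|\le\Big(\sqrt{\tfrac{k-1}2}+\sqrt2\,\Big)\|N-Q\|.
\]
\end{prop}
\begin{proof}
Let $\delta=\|N-Q\|$, which we may assume is positive, and let $P_j$ be the projection onto
$\ker Q^j$.
By~\eqref{eq:flag}, $\|P_{j-1}^\perp NP_j\|\le\delta$.
Put $m=\lceil k/2\rceil$ and $a=\sqrt{m-1}\,\delta$.
Suppose $a<R<\|N\|$, let $F\ne0$ be the spectral projection of $N$ for $\{z\mid|z|\ge R\}$, and
put $t_j=\|FP_j\|$.
If $1\le j\le m$ and $v$ is a unit vector in the range of $P_j$, then by Lemma~\ref{lem:squares},
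\[
R\|Fv\|\le\|FNv\|\le\|FP_{j-1}\|\,\|P_{j-1}N\|+\|P_{j-1}^\perp Nv\|\le a\,t_{j-1}+\delta .
\]
Since $t_0=0$, induction gives $t_j\le\delta/(R-a)$ for all $j\le m$.

The operator $N^*$ and the projections $P_j'=P_{k-j}^\perp$ also satisfy the hypotheses of
Lemma~\ref{lem:squares}, and $N^*$ gives rise to the same projection $F$.
As $k-m\le m$, the same argument yields $\|FP_m^\perp\|\le\delta/(R-a)$.
For a unit vector $v$ in the range of $F$, we get
\[
1=\|P_mv\|^2+\|P_m^\perp v\|^2\le\frac{2\delta^2}{(R-a)^2}\,.
\]
Thus $R\le a+\sqrt2\,\delta$.
Therefore $\|N\|\le a+\sqrt2\,\delta$, and it remains to note that $m-1\le(k-1)/2$.
\end{proof}

\section{The distance to the nilpotents of order $k$}
\label{sec:upper}

In this section, we show that Proposition~\ref{prop:lower} is asymptotically exact.

\begin{thm}
\label{thm:sharp}
Let $N$ be a normal operator on $\Hc$ whose spectrum is the closed unit disc.
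Then
\[
\lim_{k\to\infty}\sqrt k\,\dist(N,\Nc_k)=\lim_{k\to\infty}\sqrt k\,\delta_k=\sqrt2 .
\]
\end{thm}

The proof comes after three lemmas.
We first set up two copies of the harmonic oscillator on the same space, one of them displaced
by a single level.

Let $\Fc$ be a Hilbert space with orthonormal basis $\xi_0,\xi_1,\ldots$, and let $p_0$ be the
projection onto $\Cpx\xi_0$.
On the linear span of the basis, define $a\xi_0=a_1\xi_0=0$ and
\[
a\xi_n=\sqrt n\,\xi_{n-1},\qquad a_1\xi_n=\sqrt{n-1}\,\xi_{n-1},\qquad(n\ge1).
\]
Let $x$ and $D$ be the closures of $\frac12(a+a^*)$ and $a-a^*$, and define $x_1$ and $D_1$
in the same way from $a_1$.
Identifying the $\xi_n$ with suitably scaled Hermite functions turns $x$ into multiplication
by the variable on $L^2(\Reals)$, and $D$ into differentiation.
The pair $x_1,D_1$ vanishes on $\xi_0$, and on $\xi_0^\perp$ it is a copy of the pair $x,D$.
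So $x$ and $x_1$ are self--adjoint, $D$ and $D_1$ are skew--adjoint, and for bounded Borel
functions $g$ and real $s$,
\begin{equation}
\label{eq:translate}
e^{sD}g(x)e^{-sD}=g(x+s),\qquad
e^{sD_1}g(x_1)e^{-sD_1}=g(0)p_0+g(x_1+s)p_0^\perp .
\end{equation}
The difference $E=a-a_1$ is a backward shift with weights $\sqrt n-\sqrt{n-1}$, ($n\ge1$).
Hence \emph{$E$ is compact and $\|E\|=1$}.
We have
\[
x=x_1+X,\qquad D=D_1+Y,\qquad\text{where}\quad X=\tfrac12(E+E^*),\quad Y=E-E^*.
\]
The matrix of $xY$ is banded and has bounded entries, so $xY$ is bounded.
With $c_0=\|xY\|+\|Y\|$, it follows that every bounded real Borel function $g$ satisfying
$|g(t)|\le|t|+1$ satisfies
\begin{equation}
\label{eq:Yg}
\|Yg(x)\|=\|g(x)Y\|\le c_0 .
\end{equation}

Fix $0<\eps<1$.
Choose a smooth odd function $\phi:\Reals\to[-1,1]$ with $0\le\phi'\le1$ and with $\phi(t)=1$
for $t\ge1+\eps$.
For $R>0$, let
\[
f(t)=R\,\phi(t/R).
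\]
Thus $|f|\le R$ and $0\le f'\le1$, and $0\le f(t)\le t$ when $t\ge0$.

\begin{lemma}
\label{lem:osc}
There are $R_0>0$ and $0<\eta\le\frac12$, depending only on $\eps$ and $\phi$, such that
\[
\big\|e^{-hD_1}e^{hD}f(x+w)-f(x_1+w)\big\|\le1+\eps
\]
whenever $R\ge R_0$ and $w,h\in\Reals$ satisfy $|h|\le\eta$ and $|hf(w)|\le\frac12$.
\end{lemma}
\begin{proof}
The operator in question is the sum of
\[
S_1=f(x+w)-f(x_1+w)\quad\text{and}\quad S_2=(e^{-hD_1}e^{hD}-1)f(x+w).
\]

Since $\phi'$ is smooth and compactly supported, $\phi'(t)=\int\psi(\tau)e^{i\tau t}\,d\tau$ with
$\psi$ integrable.
Then $f(t)=\int\psi(\tau)\frac{e^{i\tau t/R}-1}{i\tau/R}\,d\tau$, and Duhamel's formula gives
\[
S_1=\int\psi(\tau)e^{i\tau w/R}\int_0^1e^{iu\tau x/R}\,X\,e^{i(1-u)\tau x_1/R}\,du\,d\tau .
\]
Let $\omega(s)$ be the supremum of $\|e^{is'x}Xe^{is''x_1}-X\|$ over $|s'|,|s''|\le s$.
Then $\omega\le2$, and $\omega(s)\to0$ as $s\to0$ because $X$ is compact.
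Therefore
\[
\|S_1-f'(w)X\|\le\int|\psi(\tau)|\,\omega(|\tau|/R)\,d\tau,
\]
and this is at most $\eps/2$, for all $w$, once $R$ is large enough.

Next, write $f(x+w)=f(w)+g(x)$, where $|g(t)|\le|t|$.
Using $e^{-hD_1}e^{hD}-1=\int_0^he^{-sD_1}Ye^{sD}\,ds$ and~\eqref{eq:translate}, we obtain
\[
S_2=f(w)\int_0^he^{-sD_1}Ye^{sD}\,ds+\int_0^he^{-sD_1}\,Yg(x+s)\,e^{sD}\,ds .
\]
By~\eqref{eq:Yg},
\[
\|S_2-hf(w)Y\|\le\tfrac12\sup_{|s|\le\eta}\|e^{-sD_1}Ye^{sD}-Y\|+c_0\eta .
\]
As $Y$ is compact, this is at most $\eps/2$ when $\eta$ is small enough.

Finally, put $\alpha=f'(w)/2$ and $\beta=hf(w)$.
Then
\[
\|f'(w)X+hf(w)Y\|=\|(\alpha+\beta)E+(\alpha-\beta)E^*\|
\le|\alpha+\beta|+|\alpha-\beta|,
\]
and the right side equals $2\max(|\alpha|,|\beta|)\le1$.
\end{proof}

Let $(e_j)_{j\in\Ints/k\Ints}$ be the standard basis of $\Cpx^k$, and let $Se_j=e_{j+1}$.

\begin{lemma}
\label{lem:shift}
Let $R\ge R_0$.
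Suppose $(w_j)_{j\in\Ints/k\Ints}$ are real numbers whose increments $h_j=w_{j+1}-w_j$ satisfy
$|h_j|\le\eta$ and $|h_jf(w_j)|\le\frac12$.
Define $T$ on $\Cpx^k$ by $Te_j=f(w_j)e_{j+1}$.
Then there are normal operators $M$ and $N$ on separable spaces, of norm at most $R$, with
\[
\|(T\oplus M)-N\|\le1+\eps .
\]
\end{lemma}
\begin{proof}
Let $\Theta$ be the unitary on $\Cpx^k\otimes\Fc$ that acts on $e_j\otimes\Fc$ as
$\Theta_j=e^{-w_jD}e^{w_jD_1}$, and let $N=\Theta^*(S\otimes f(x))\Theta$.
Then $N$ is normal, $\|N\|\le R$ and $N(e_j\otimes v)=e_{j+1}\otimes W_jv$, where
\[
W_j=\Theta_{j+1}^*f(x)\Theta_j
=e^{-w_jD_1}\big(e^{-h_jD_1}e^{h_jD}f(x+w_j)\big)e^{w_jD_1}.
\]
By Lemma~\ref{lem:osc} and~\eqref{eq:translate}, $W_j$ is within $1+\eps$ of
\[
W_j'=e^{-w_jD_1}f(x_1+w_j)e^{w_jD_1}=f(w_j)p_0+f(x_1)p_0^\perp .
\]
So $N$ is within $1+\eps$ of the operator $e_j\otimes v\mapsto e_{j+1}\otimes W_j'v$.
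This operator is $T\oplus M$, where $M$ is the restriction of $S\otimes f(x_1)$ to
$\Cpx^k\otimes\xi_0^\perp$.
\end{proof}

The next lemma is a standard absorption argument.
We write $T^{(\infty)}$ for the direct sum of countably many copies of $T$.

\begin{lemma}
\label{lem:absorb}
Let $\Lambda$ be a finite $\eps$--net of the disc $\{|z|\le R\}$.
For each $\lambda\in\Lambda$, let $T_\lambda$ be a matrix and $v_\lambda$ a unit vector with
$\|(T_\lambda-\lambda)v_\lambda\|\le\eps$ and $\|(T_\lambda-\lambda)^*v_\lambda\|\le\eps$.
Let $Q=\bigoplus_\lambda T_\lambda^{(\infty)}$.
If $M$ is a normal operator on a separable space and $\|M\|\le R$, then $Q\oplus M$ is within
$5\eps$ of an operator unitarily equivalent to $Q$.
\end{lemma}
\begin{proof}
Let $T_\lambda'$ be the compression of $T_\lambda$ to $v_\lambda^\perp$.
Then $T_\lambda$ is within $2\eps$ of $T_\lambda'\oplus\lambda$, so $Q$ is within $2\eps$ of
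$Q'=\bigoplus_\lambda(T_\lambda'\oplus\lambda)^{(\infty)}$.
By the spectral theorem, $M$ is within $\eps$ of a normal operator $M'$ with spectrum
in $\Lambda$.
Thus $Q\oplus M$ is within $3\eps$ of $Q'\oplus M'$, which is unitarily equivalent to $Q'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We have $\delta_k\le\dist(N,\Nc_k)$, and Proposition~\ref{prop:lower} gives
$\liminf\sqrt k\,\delta_k\ge\sqrt2$.
It remains to bound $\dist(N,\Nc_k)$ from above.

Fix $\eps$, $\phi$ and $\eta$ as above, and put
\[
R=\frac{\sqrt{k/2}}{1+2\eps},\qquad q=\frac1{2\eta},\qquad
n=\big\lceil((1+\eps)R+q)^2\big\rceil,\qquad L=\lceil\pi R/\eps\rceil .
\]
For all large $k$ we have $R\ge R_0$, $L\ge2$ and $2n+L\le k$.
Let $u_i=\sqrt{i+q^2}-q$ for $i\ge0$.
Then $u_0=0$ and $u_n\ge(1+\eps)R$.
Moreover, since $\eta\le q$,
\begin{equation}
\label{eq:ui}
u_{i+1}-u_i\le\frac1{2(u_i+q)}\le\eta,\qquad
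u_{i+1}(u_{i+1}-u_i)\le\frac{u_i+\eta}{2(u_i+q)}\le\frac12 .
\end{equation}

Let $\Lambda$ be a finite $\eps$--net contained in $\{|z|\le R\}$, and let
$\lambda=r\zeta\in\Lambda$, with $0\le r\le R$ and $|\zeta|=1$.
Choose $b\in[0,(1+\eps)R]$ with $f(b)=r$, and set
\[
w_j=\min(b,u_{|j|}),\qquad(j\in\Ints/k\Ints),
\]
where $|j|$ is the distance from $j$ to $0$ in the cycle.
By~\eqref{eq:ui} and the inequality $0\le f(w_j)\le w_j$, this sequence satisfies the hypotheses
of Lemma~\ref{lem:shift}.
Let $T_\lambda$, $M_\lambda$ and $N_\lambda$ be the resulting operators.
One of the weights of $T_\lambda$ is $f(w_0)=0$, so $T_\lambda^k=0$.

The weights $f(w_j)$ with $n\le j\le n+L$ are all equal to $r$.
Hence the vector
\[
v=\sum_{j=1}^{L-1}\sin(\pi j/L)\,\zeta^{-j}e_{n+j}
\]
satisfies $T_\lambda v=rSv$ and $T_\lambda^*v=rS^*v$.
We have $\|v\|^2=L/2$ and
\[
\|(S-\zeta)^*v\|^2=\|(S-\zeta)v\|^2
=\sum_{j=1}^L\Big(\sin\tfrac{\pi j}L-\sin\tfrac{\pi(j-1)}L\Big)^2
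=4\sin^2\big(\tfrac\pi{2L}\big)\frac L2 .
\]
As $\pi r/L\le\eps$, the vector $v_\lambda=v/\|v\|$ is as required in Lemma~\ref{lem:absorb}.

Let $M_0$ be a normal operator on $\Hc$ with spectrum $\{|z|\le R\}$, and put
\[
Q=\bigoplus_\lambda T_\lambda^{(\infty)},\qquad
M=M_0\oplus\bigoplus_\lambda M_\lambda^{(\infty)},\qquad
N'=M_0\oplus\bigoplus_\lambda N_\lambda^{(\infty)}.
\]
Then $Q^k=0$, and $N'$ is normal with spectrum $\{|z|\le R\}$.
After the summands are reordered, $Q\oplus M$ is within $1+\eps$ of $N'$.
Lemma~\ref{lem:absorb} now gives $\dist(N',\Nc_k)\le1+6\eps$.

By the Weyl--von Neumann--Berg theorem~\cite[\S II.4]{Da96}, two normal operators on separable
spaces having the same spectrum, without isolated points, are approximately unitarily equivalent.
Applying this to $N$ and $N'/R$, we conclude that
\[
\dist(N,\Nc_k)\le\frac{1+6\eps}R=(1+6\eps)(1+2\eps)\sqrt{2/k}
\]
for all large $k$.
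Since $\eps$ was arbitrary, the theorem follows.
\end{proof}

\section{The spectrum of a normal operator near an algebraic operator}
\label{sec:density}

In this section, we prove the first inequality in~\eqref{eq:density}, on a Hilbert space of any
dimension.
We build up the triangular form~\eqref{eq:flag} one block at a time, starting with the zeros
farthest from $z$.
The following lemma says that each new block lowers the square of the least singular value by
only a bounded amount, regardless of the size of the entries above the diagonal.

\begin{lemma}
\label{lem:step}
Let $A$ and $B$ be operators on a Hilbert space $\Kc$, let $P$ be a projection on $\Kc$ and let
$\lambda\in\Cpx$.
Suppose $B$ is invertible and
\[
P^\perp B=\lambda P^\perp,\qquad\|A-B\|\le1,\qquad AA^*\le A^*A+1 .
\]
Suppose also that $5\le\rho\le|\lambda|/2$ and that $\|PA^*v\|\ge\rho\|v\|$ for all $v\in P\Kc$.
Then $A$ is invertible and $\|A^{-1}\|\le(\rho^2-11)^{-1/2}$.
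\end{lemma}
\begin{proof}
We may assume $\Kc\ne\{0\}$.
The hypotheses give $\|P^\perp(A-\lambda)\|\le1$, and in particular $\|PA^*P^\perp\|\le1$.
Hence for every $y\in\Kc$,
\begin{equation}
\label{eq:test}
\rho\|Py\|\le\|PA^*Py\|\le\|A^*y\|+\|P^\perp y\| .
\end{equation}

We begin with a rough bound.
Suppose $\|y\|=1$ and $\|Ay\|\le0.7\rho$.
Then $\|P^\perp y\|\le(0.7\rho+1)/|\lambda|\le0.45$, so $\|Py\|\ge0.89$.
Also $\|A^*y\|\le((0.7\rho)^2+1)^{1/2}\le0.7\rho+0.15$.
Now~\eqref{eq:test} gives $0.19\rho\le0.6$, contrary to $\rho\ge5$.
Therefore
\[
s=\inf_{\|y\|=1}\|Ay\|\ge0.7\rho\ge3.5 .
\]
It follows that $\|B^{-1}\|\le1/(s-1)<1$, so $A$ is invertible and $\|A^{-1}\|=1/s$.
We must show $s^2\ge\rho^2-11$, and we may assume $s<\rho$.

Let $C=sA^{-1}$, which has norm $1$, and let $\Gamma=(1-C^*C)^{1/2}$.
We have
\[
C^*C=s^2(AA^*)^{-1}\ge s^2(A^*A+1)^{-1}\ge s^2(A^*A)^{-1}-s^{-2}=CC^*-s^{-2}.
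\]
Let $v$ run through a sequence of unit vectors with $\|\Gamma v\|\to0$.
Then $\|Cv\|\to1$ and $\|C^*Cv\|\to1$, so $\|C^2v\|^2\ge1-s^{-2}-o(1)$.
This means that $\|\Gamma Cv\|\le s^{-1}+o(1)$.
Put
\[
\alpha=s/\lambda,\qquad u=(C-\alpha)v,\qquad y=Cu .
\]
Since $|\alpha|\le\frac12$, we have $\|u\|\ge\frac12-o(1)$ and $\|\Gamma u\|\le s^{-1}+o(1)$.
Thus, far enough along the sequence,
\[
\|y\|^2=\|u\|^2-\|\Gamma u\|^2\ge\tfrac14-s^{-2}-o(1)\ge0.168>\tfrac16 .
\]
Using $Ay=su$, we get, again far enough along the sequence,
\[
\|A^*y\|^2\le s^2\|u\|^2+\|y\|^2=(s^2+1)\|y\|^2+s^2\|\Gamma u\|^2\le(s^2+7)\|y\|^2 .
\]
On the other hand, $y=(C-\alpha)Cv=\alpha(\lambda-A)A^{-1}Cv$, so
\[
\|P^\perp y\|\le\frac{|\alpha|}s=\frac1{|\lambda|}\le\frac{\sqrt6}{2\rho}\,\|y\| .
\]
Substituting these estimates into~\eqref{eq:test} and dividing by $\|y\|$ yields
\[
(\rho^2-\tfrac32)^{1/2}-\frac{\sqrt6}{2\rho}\le(s^2+7)^{1/2}.
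\]
The left side is positive and its square is at least $\rho^2-\frac32-\sqrt6$.
Hence $s^2\ge\rho^2-\frac{17}2-\sqrt6\ge\rho^2-11$.
\end{proof}

\begin{thm}
\label{thm:density}
Let $N$ be normal, let $p(B)=0$ with $p$ monic of degree $k$, and suppose $\|N-B\|\le\delta$,
where $\delta>0$.
Then for every $z\in\sigma(N)$ there is $i\in\{1,\ldots,k\}$ such that the open disc of radius
$10\sqrt i\,\delta$ about $z$ contains at least $i$ zeros of $p$, counted with multiplicity.
\end{thm}
\begin{proof}
After translating and scaling, $z=0$ and $\delta=1$.
Assume there is no such $i$; we will show that $N$ is invertible.
List the zeros so that $|\lambda_1|\ge\cdots\ge|\lambda_k|$.
Our assumption says that
\[
|\lambda_j|\ge2\rho_j,\qquad\text{where }\rho_j=5\sqrt{k+1-j}\,.
\]
Let $P_j$ be as in~\eqref{eq:flag}, let $\Kc_j$ be its range, and let $A_j$ and $B_j$ be the
compressions of $N$ and $B$ to $\Kc_j$.
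Then $\|A_j-B_j\|\le1$, and $B_j$ is invertible because $p(B_j)=0$ and $p(0)\ne0$.
For $v\in\Kc_j$,
\[
\|A_j^*v\|^2\le\|N^*v\|^2=\|Nv\|^2=\|A_jv\|^2+\|P_j^\perp(N-B)v\|^2\le\|A_jv\|^2+\|v\|^2,
\]
so $A_jA_j^*\le A_j^*A_j+1$.

We claim that $A_j$ is invertible and $\|A_j^{-1}\|\le(\rho_j^2-11)^{-1/2}$ for $1\le j\le k$.
This follows by induction from Lemma~\ref{lem:step}, applied on $\Kc_j$ with $P=P_{j-1}$,
$\lambda=\lambda_j$ and $\rho=\rho_j$.
Indeed, the last hypothesis of the lemma is vacuous when $j=1$.
When $j>1$, it follows from the claim for $j-1$, because the compression of $A_j^*$ to
$\Kc_{j-1}$ is $A_{j-1}^*$ and $\rho_{j-1}^2-11\ge\rho_j^2$.
Since $A_k=N$, the proof is complete.
\end{proof}

Every point of $\sigma(B)$ lies within $\|N-B\|$ of $\sigma(N)$, by the Neumann series.
So taking $p$ to be the minimal polynomial of $B$ gives the following corollary.
The classical bounds of this kind depend on the dimension; see~\cite[Chapter VI]{Bh}.

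\begin{cor}
If $N$ is normal and $B\in\Ac_k$, then the Hausdorff distance between $\sigma(N)$ and $\sigma(B)$
is at most $10\sqrt k\,\|N-B\|$.
\end{cor}

\section{Best approximation by algebraic operators}
\label{sec:best}

We now combine Theorem~\ref{thm:density} with the selection argument from the Vitali covering
lemma to prove~\eqref{eq:best}.

\begin{thm}
\label{thm:best}
For every normal operator $N$ and every $k\ge1$,
\[
\dist(N,\Ac_k)\le r_k(\sigma(N))\le40\,\dist(N,\Ac_k).
\]
If $\|N-B\|\le\delta$ for some $B\in\Ac_k$, then $N$ is within $40\delta$ of a normal operator
having at most $k$ points in its spectrum.
\end{thm}
\begin{proof}
Suppose $\sigma(N)$ is covered by $k$ closed discs of radius $r$.
Let $g$ be a Borel function sending each point of $\sigma(N)$ to the center of one of the discs
that contain it.
Then $g(N)$ is normal, has at most $k$ points in its spectrum, and lies within $r$ of $N$.
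This proves the first inequality.
For the other assertions, it suffices to cover $\sigma(N)$ by at most $k$ closed discs of radius
$40\delta$, given $\|N-B\|\le\delta$ and $p(B)=0$ with $p$ monic of degree $k$.
The case $\delta=0$ is trivial.

For $z\in\sigma(N)$, let $i(z)$ and the open disc $U_z$ of radius $10\sqrt{i(z)}\,\delta$ be as in
Theorem~\ref{thm:density}.
Select points $z_1,z_2,\ldots$ of $\sigma(N)$ successively, each time maximizing $i(z)$ among those
$z$ for which $U_z$ is disjoint from the discs already selected.
The selected discs are disjoint, so $\sum_li(z_l)\le k$ and the process stops.
Given $z\in\sigma(N)$, let $U_{z_l}$ be the first selected disc that meets $U_z$.
Then $i(z)\le i(z_l)$, and hence $|z-z_l|<20\sqrt{i(z_l)}\,\delta$.

It remains to cover a disc of radius $20\sqrt i\,\delta$ by at most $i$ closed discs of radius
$40\delta$.
If $i\le4$, one disc suffices.
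Otherwise, let $q=\lfloor\sqrt i\rfloor$, so that $q^2\le i\le2q^2$, and divide the circumscribed
square into $q^2$ equal squares.
Each of them has circumradius $20\sqrt{2i}\,\delta/q\le40\delta$.
\end{proof}

\begin{cor}
If $N$ is normal, then
$\dist(N,\Ac_k)\ge\frac1{40}\big(\operatorname{area}(\sigma(N))/\pi k\big)^{1/2}$.
In particular, $\dist(N,\Ac_k)$ is of exact order $k^{-1/2}$ whenever $\sigma(N)$ has positive area.
\end{cor}

Kachkovskiy and Safarov~\cite[Theorem 1.1 and the remarks following it]{KS} proved that an operator
$B$ whose resolvent set is connected and dense has distance at most $C\|B^*B-BB^*\|^{1/2}$ from the
normal operators, where $C$ is absolute.
This applies to every algebraic operator, and Theorem~\ref{thm:best} shows that the degree can be
preserved.

\begin{cor}
There is an absolute constant $C'$ such that every $B\in\Ac_k$ is within $C'\|B^*B-BB^*\|^{1/2}$ of
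a normal operator having at most $k$ points in its spectrum.
\end{cor}

\section{Matrices with prescribed eigenvalues}
\label{sec:converse}

In this section, we show that Theorem~\ref{thm:density} is sharp, up to a constant, for every
polynomial and at every point.
For vectors $u$ and $v$, we write $uv^*$ for the operator $y\mapsto\langle y,v\rangle u$.

Given $m\ge1$, put
\[
L_i=\lceil\pi(i-\tfrac12)\rceil,\qquad n_0=0,\qquad n_i=L_1+\cdots+L_i,\qquad n=n_m .
\]
Then $2n\le\pi m^2+2m$.
Also $L_i\le6(i-\frac12)$, so $n\le3m^2$.
If $n_{i-1}\le j<n_i$ or $-n_i\le j<-n_{i-1}$, let $w_j=i-\frac12$.

The first lemma is an instance of Berg's technique~\cite{Be}, on which Herrero's examples are also
based.

\begin{lemma}
\label{lem:berg}
Let $U$ be a unitary matrix and $g$ a vector such that the vectors $g_j=U^jg$, $(-n\le j<n)$, are
orthonormal, and let $\Kc$ be their orthogonal complement.
Define $W$ by $Wg_j=w_jg_j$ and $W=m$ on $\Kc$.
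Then there is a normal matrix $N$ with $\|N\|=m$, $0\in\sigma(N)$ and $\|N-UW\|\le1$.
The last inequality remains true if $w_j$ is replaced by $0$ for all $-n_1\le j<n_1$.
\end{lemma}
\begin{proof}
Let $g_n=U^ng$ and $\theta_i=\pi/(2L_i)$.
For $1\le i\le m$ and $0\le t\le L_i$, put
\begin{align*}
u_{i,t}&=\phantom{-}\cos(t\theta_i)\,g_{n_{i-1}+t}+\sin(t\theta_i)\,g_{-n_i+t},\\
v_{i,t}&=-\sin(t\theta_i)\,g_{n_{i-1}+t}+\cos(t\theta_i)\,g_{-n_i+t},
\end{align*}
and let $\Hc_{i,t}$ be the span of these two vectors.
The planes $\Hc_{i,t}$ with $t<L_i$, together with $\Kc$, form an orthogonal decomposition of the
space, and $U\Hc_{i,t}=\Hc_{i,t+1}$.
Define $V=U$ and $Z=m$ on $\Kc$, and for $t<L_i$ define
\[
Vu_{i,t}=u_{i,t+1},\qquad Vv_{i,t}=v_{i,t+1},\qquad
Zu_{i,t}=(i-1)u_{i,t},\qquad Zv_{i,t}=i\,v_{i,t}.
\]
On $\Hc_{i,t}$, the operator $V$ is $U$ composed with a rotation by $\theta_i$, so $V$ is unitary.
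We have $u_{1,L_1}=u_{1,0}$ and, for $1\le i<m$, we have $u_{i+1,L_{i+1}}=v_{i,0}$ and
$v_{i,L_i}=-u_{i+1,0}$.
Thus $V$ preserves the eigenspaces of $Z$ for the eigenvalues $0,\ldots,m-1$, and therefore also
the remaining eigenspace.
Hence $N=VZ$ is normal, with $\|N\|=m$ and $0\in\sigma(N)$.

The operator $N-UW$ vanishes on $\Kc$ and maps $\Hc_{i,t}$ into $U\Hc_{i,t}$, so it suffices to
estimate it on each plane.
There it equals $(i-\frac12)(V-U)+V(Z-(i-\frac12))$, which has norm at most
$(i-\frac12)\theta_i+\frac12\le1$.
For the last assertion, note that $N$ has norm $1$ on each $\Hc_{1,t}$.
\end{proof}

The next lemma rests on the usual computation of the characteristic function of a contraction with
one--dimensional defect.

\begin{lemma}
\label{lem:orbit}
Let $\alpha_1,\ldots,\alpha_k\in\Cpx$ satisfy $|\alpha_l|\le\frac12$, and suppose that
$\gamma=40n\,4^n(4/5)^k$ is at most $1/100$.
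Then there are a $k\times k$ matrix $T$ with eigenvalues $\alpha_1,\ldots,\alpha_k$, a unitary $U$
and a vector $g$ such that the vectors $g_j=U^jg$, $(-n\le j<n)$, are orthonormal and
\[
\|T-U(1-g_{-1}g_{-1}^*)\|\le11\gamma .
\]
\end{lemma}
\begin{proof}
Let $d=|\alpha_1\cdots\alpha_k|\le2^{-k}$.
By Horn's theorem~\cite{Ho}, a matrix with given eigenvalues and singular values exists whenever the
singular values logarithmically majorize the moduli of the eigenvalues.
So there is a matrix $T$ with eigenvalues $\alpha_l$ and singular values $1,\ldots,1,d$.
Write $T=U_0(1-(1-d)ee^*)$, with $U_0$ unitary and $e$ a unit vector.
For $|z|\le\frac12$, let $h(z)=(1-d)\langle(1-zU_0^*)^{-1}e,e\rangle$.
The formula for the determinant of a rank one perturbation gives
\begin{align*}
\det(z-T)&=\det(z-U_0)\,(1-h(z)),\\
\det(1-zT^*)&=\det(1-zU_0^*)\,(d+h(z)).
\end{align*}
The two determinants on the right have the same modulus.
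Hence, with $\beta=(4/5)^k$,
\[
\frac{|1-h(z)|}{|d+h(z)|}=\prod_{l=1}^k\frac{|z-\alpha_l|}{|1-\overline{\alpha_l}z|}\le\beta,
\]
and so $|1-h(z)|\le2\beta/(1-\beta)\le10\beta$.
By Cauchy's estimates,
\[
|\langle U_0^je,e\rangle|\le20\cdot2^j\beta,\qquad(j\ge1).
\]

Let $V_0$ be the matrix whose columns are $U_0^{j+1}e$, $(-n\le j<n)$.
Then $\|V_0^*V_0-1\|\le\gamma$, so the isometry $V_0(V_0^*V_0)^{-1/2}$ is within $\gamma$ of $V_0$.
Call its columns $g_j$; in particular $\|g_{-1}-e\|\le\gamma$.
Let $J=\sum_{j=-n}^{n-2}g_{j+1}g_j^*$, and let $\Pi=J^*J$ and $\Pi'=JJ^*$.
Then $\|U_0\Pi-J\|\le2\gamma$ and $\|\Pi'U_0-J\|\le2\gamma$.
Consequently, $J+(1-\Pi')U_0(1-\Pi)$ is within $4\gamma$ of $U_0$.
The unitary $U$ in its polar decomposition satisfies $U\Pi=J$ and $\|U-U_0\|\le8\gamma$.
With $g=g_0$, we have $g_j=U^jg$ for $-n\le j<n$, and
\[
\|T-U(1-g_{-1}g_{-1}^*)\|\le d+8\gamma+2\gamma\le11\gamma .
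\qedhere
\]
\end{proof}

\begin{prop}
\label{prop:reach}
Let $\lambda_1,\ldots,\lambda_k$ lie in the closed disc of radius $r$ about $z$.
Then there are $k\times k$ matrices $N$ and $B$ such that $N$ is normal, $z\in\sigma(N)$, the
eigenvalues of $B$ are $\lambda_1,\ldots,\lambda_k$, and $\|N-B\|\le80r/\sqrt k$.
\end{prop}
\begin{proof}
If $k<100$ or $r=0$, take $N$ scalar and $B$ diagonal.
Otherwise let $m=\lfloor\sqrt k/10\rfloor\ge\sqrt k/20$ and $\alpha_l=(\lambda_l-z)/(2r)$.
Since $n\le3m^2$ and $k\ge100m^2$, the number $\gamma$ of Lemma~\ref{lem:orbit} satisfies
\begin{equation}
\label{eq:gamma}
11\gamma\,m\,e^{6m^2}\le1320\,m^3\,2^{6m^2}e^{6m^2}(4/5)^k\le e^{18m^2}e^{-22m^2}<\tfrac12 .
\end{equation}
In particular $\gamma\le1/100$.
Let $T$, $U$ and $g_j$ be as in that lemma, and let $\Kc$, $W$ and a normal matrix $N_0$ be obtained
from Lemma~\ref{lem:berg}.
Put
\[
T_1=U(1-g_{-1}g_{-1}^*),\qquad Q=UW(1-g_{-1}g_{-1}^*).
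\]
As $w_{-1}=\frac12$, we have $\|N_0-Q\|\le\frac32$.

Define positive numbers $c_{-n},\ldots,c_n$ by $c_{-n}=c_n=1$ and $c_{j+1}/c_j=w_j/m$ for all
$j\ne-1$.
Let $Gg_j=c_jg_j$ for $-n\le j<n$, and let $G=1$ on $\Kc$.
Both $Ug_{n-1}$ and $U\Kc$ lie in $\Kc+\Cpx g_{-n}$, where $G$ is the identity.
Checking on each $g_j$ and on $\Kc$, we therefore find $mGT_1G^{-1}=Q$.
Using $t\log(m/t)\le m/e$, we get
\[
|\log c_j|\le\sum_{i=1}^mL_i\log\frac m{i-\frac12}\le\frac{6m^2}e\le3m^2 .
\]
So by~\eqref{eq:gamma}, the matrix $B_0=mGTG^{-1}$ is within $\frac12$ of $Q$, and hence within $2$
of $N_0$.
Its eigenvalues are $m\alpha_l$.
Now take $N=z+\frac{2r}mN_0$ and $B=z+\frac{2r}mB_0$, so that $\|N-B\|\le4r/m\le80r/\sqrt k$.
\end{proof}

\begin{thm}
\label{thm:twosided}
For every monic polynomial $p$ of degree $k$ and every $z\in\Cpx$, the
inequalities~\eqref{eq:density} hold.
They also hold if the infimum is restricted to $k\times k$ matrices, with $B$ having characteristic
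polynomial $p$.
\end{thm}
\begin{proof}
The lower bound is Theorem~\ref{thm:density}.
For the upper bound, choose $i$ with $\Delta_p(z)=d_i(z)/\sqrt i$, and apply
Proposition~\ref{prop:reach} to the $i$ zeros nearest to $z$.
Then add to both matrices, as a direct summand, the diagonal matrix of the remaining zeros.
To obtain operators on $\Hc$, take infinitely many copies.
\end{proof}

Finally, let $\delta_k'$ be defined as $\delta_k$ was, but with $N$ and $Q$ restricted to be
$k\times k$ matrices.

\begin{cor}
We have
\[
\sqrt2\le\liminf_{k\to\infty}\sqrt k\,\delta_k'\le\limsup_{k\to\infty}\sqrt k\,\delta_k'\le\sqrt\pi .
\]
\end{cor}
\begin{proof}
The first inequality follows from Proposition~\ref{prop:lower}.
For the last, apply Lemma~\ref{lem:berg} to the cyclic shift $U$ on $\Cpx^{2n}$, with $w_j=0$ for
$-n_1\le j<n_1$.
Then $UW$ is nilpotent.
Adding a zero summand shows that $\delta_k'\le1/m$ whenever $k\ge\pi m^2+2m$.
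\end{proof}

The construction of~\S\ref{sec:upper} uses infinite multiplicity, and the upper bound in
Theorem~\ref{thm:sharp} therefore says nothing about $\delta_k'$.
We leave this variant as a question.

\begin{ques}
Does $\sqrt k\,\delta_k'$ converge, and if so, is its limit larger than $\sqrt2$?
\end{ques}

\end{document}
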